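\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Int}{{\rm Int}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Prime end rotation numbers of dissipative attractors]
{Continuity and jumps of prime end rotation numbers of dissipative attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 37E30, secondary 37E45, 37G35.}
\keywords{prime end rotation number, H\'enon map, attractor, twist map}

\begin{abstract}
Barge asked whether the prime end rotation number of the H\'enon attractor is
a continuous function of the parameters, and Alligood and Yorke conjectured
that the rotation number of an attractor jumps only at isolated parameters.
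We show that for all small Jacobians the H\'enon rotation number is continuous
and takes every value in $(0,1/2]$, while for Jacobian $1/5$ it jumps from
$1/2$ to $1/3$. For mildly dissipative maps a jump requires a periodic orbit
with multiplier $1$. In the dissipative standard family the jumps need not be
isolated.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of $\R^2$ whose Jacobian lies in $(0,1)$. A compact
invariant set of $f$ has zero area and does not separate the plane. Thus if $Y$
is an invariant continuum which is {\em nondegenerate}, i.\ e.\ not a point,
then $f$ acts on the circle of prime ends of $\R^2\setminus Y$. Denote the
counterclockwise rotation number of this action by $\rho(f,Y)\in\R/\Z$. A closed
topological disc $D$ is a {\em trapping disc} if $f(D)\subset\Int D$. Its
{\em attractor} is the continuum $X=\bigcap_{n\geq0}f^n(D)$, and we write
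$\rho(f,D)=\rho(f,X)$. The disc remains trapping for nearby maps, but the
attractor is only upper semicontinuous in $f$.

The main example is the H\'enon map
$$
f_{a,b}(x,y)=(a-x^2-by,\ x),\qquad 0<b<1,\quad a>\tfrac34(1+b)^2 .
$$
It has two fixed points $P=(\beta,\beta)$ and $Q=(\xi,\xi)$ with $\beta<0<\xi$.
The condition on $a$ says that $Q$ is a saddle with negative eigenvalues.

In 1993 M. Barge (\cite{Ba}) asked whether the prime end rotation number of
the H\'enon attractor is continuous in $(a,b)$. A year earlier K. Alligood and
J. Yorke (\cite{AY}) had conjectured that the rotation number of an attractor
varies continuously except at isolated parameters. We follow the account of the
two problems in the recent preprint \cite{Lo}, where a discontinuity is found
for the piecewise affine Lozi family. For the inverse limits of unimodal maps,
which model the case $b=0$, the rotation number is computed in \cite{BCH}.

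The purpose of this paper is to treat both problems for the attractors defined
above. The answer to Barge's question depends on the Jacobian.

\begin{Theorem}\label{t1}
There is $b_0>0$ such that the following holds for $0<b<b_0$.
\\
(1) For any trapping disc $D$ of $f=f_{a,b}$ we have
$\rho(f,D)=\rho(f,\overline{W^u(Q)})$. Denote this number by $\rho(a,b)$.
\\
(2) The function $\rho(a,b)$ is continuous on the open set of the parameters
which admit a trapping disc.
\\
(3) For each $b$ the function $a\mapsto\rho(a,b)$ takes every value in
$(0,1/2]$.
\end{Theorem}

No parameter is excluded in Theorem \ref{t1}. By (3), each irrational number
in $(0,1/2)$ is the rotation number of a H\'enon attractor of any prescribed
small Jacobian.

\begin{Theorem}\label{t2}
Let $b=1/5$. For $1.25\leq a\leq1.32$ the set
$$
D_a=\{x\geq-1.18,\ \ y\geq-1.2,\ \ x+y^2\leq a+0.25\}
$$
is a trapping disc of $f_{a,b}$. The function $\rho(f_{a,b},D_a)$ takes exactly
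the two values $1/2$ and $1/3$. In particular it is discontinuous.
\end{Theorem}

The next result locates the jumps. Following S. Crovisier and E. Pujals
(\cite{CP}, where the term is strongly dissipative), a $C^2$ map $f$ is called
{\em mildly dissipative} on $D$ if for any ergodic measure on $D$ not carried by
a hyperbolic sink, both branches of the stable manifold of almost every point
leave $D$.

\begin{Theorem}\label{t3}
Let $f$ be mildly dissipative on a trapping disc $D$ which contains a periodic
saddle. If no periodic orbit in $D$ has a multiplier equal to $1$, then
$g\mapsto\rho(g,D)$ is continuous at $f$ in the $C^1$ topology. For each
$0<b<1/4$, the H\'enon rotation number has at most countably many
discontinuities in $a$.
\end{Theorem}

Finally consider the dissipative standard family on $(\R/\Z)\times\R$,
$$
F_{b,K}(\theta,v)=(\theta+v',v'),\qquad v'=bv+K\cos2\pi\theta\qquad(0<b<1,\ K>0).
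$$
The points with bounded orbits form an attracting continuum which separates the
annulus. Let $\rho_+(b,K)\in\R$ be its upper prime end rotation number, for the
lift given by the formula.

\begin{Theorem}\label{t4}
(1) For any small $b>0$, the discontinuities of $K\mapsto\rho_+(b,K)$ have an
accumulation point.
\\
(2) There is a straight line in the $(b,K)$-plane along which $\rho_+$ has a
discontinuity that is a limit of other discontinuities.
\end{Theorem}

Thus the Alligood--Yorke conjecture fails for analytic families of area
contracting diffeomorphisms of the annulus. A quotient of this example shows that
it also fails for area contracting homeomorphisms of the plane, analytic outside
two points. We do not decide whether the jumps inside the H\'enon family are
isolated.

The starting point is the theorem of S. Matsumoto (\cite{M}) that a prime end
rotation number belongs to the rotation set. It shows that the rotation number
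survives an implosion of the attractor, as long as no invariant measure is lost.
To see that none is lost, we use stable sets of uniform size, in the manner of
\cite{BC,CP}, and an adaptation of the closing argument of \cite{CP}. Theorem
\ref{t4} rests on the theory of dissipative twist maps of G. D. Birkhoff and P. Le
Calvez (\cite{Bi,L}), in the language of subsolutions (\cite{An}). Its mechanism
is suggested by the work of J. C. Tatjer and C. Sim\'o (\cite{TS}) on the role of
the product $\lambda_s\lambda_u^2$ near a homoclinic tangency.

In what follows an orbit of $f_{a,b}$ is identified with a sequence satisfying
$$
x_{n+1}=a-x_n^2-bx_{n-1},
$$
and $x(z)$ denotes the first coordinate of a point $z$.

\section{Lemmas on prime ends}

We begin by stating the result of \cite{M}.

\begin{theorem}\label{tm}
Let $h$ be a homeomorphism of the closed annulus isotopic to the identity. Let
$Z$ be an invariant continuum in the interior which separates the annulus into
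two domains, each containing one boundary circle. Then for any lift of $h$,
both prime end rotation numbers belong to the interval formed by the rotation
numbers of the invariant probability measures on $Z$.
\end{theorem}

In this section the maps are diffeomorphisms as in the introduction. The first
lemma is a sequential form of Proposition 2.2 of \cite{Ba}.

\begin{lemma}\label{lconv}
Let $f_k\to f$ in the $C^1$ topology on compact sets. Let $Y_k$ be nondegenerate
$f_k$-invariant continua converging in the Hausdorff metric to a nondegenerate
continuum $Y$. Then $\rho(f_k,Y_k)\to\rho(f,Y)$.
\end{lemma}

{\sc Proof:}
The limit $Y$ is $f$-invariant, hence nonseparating. By the Carath\'eodory kernel
theorem, the normalized Riemann maps $\phi_k$ from $\{|z|>1\}$ onto the
complements of $Y_k$ converge to the Riemann map $\phi$ for $Y$. So
$g_k=\phi_k^{-1}f_k\phi_k$ converges to $\phi^{-1}f\phi$ on compact subsets of
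$\{|z|>1\}$. Extended by reflection, the $g_k$ are uniformly bounded and uniformly
quasiconformal on $\{1/2<|z|<2\}$, hence locally equicontinuous. Therefore they
converge uniformly on the unit circle.
\qed

\begin{lemma}\label{lcomp}
Let $X$ be the attractor of a trapping disc $D$, and $Y\subset X$ a nondegenerate
invariant continuum. Assume that any ergodic measure on $X$ is carried by $Y$ or
by a hyperbolic sink. Then $\rho(f,X)=\rho(f,Y)$.
\end{lemma}

{\sc Proof:}
Add the circle $S$ of prime ends to $\R^2\setminus Y$. Fix a lift $\tilde f$ to the
universal cover of the resulting annulus, and let $\omega$ be its rotation number
on $S$. Denote by $T$ the generating covering transformation.

We claim that any sink in $X\setminus Y$ has rotation number $\omega$. Assume that
some sink gives a fixed point of $T^{-p}\tilde f^q$, where $p/q\neq\omega$. The
map $f^q$ sends the compact annulus $(D\setminus Y)\cup S$ into itself and is
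homotopic to the identity, so each of its Nielsen classes has index $0$. The class
given by $T^{-p}\tilde f^q$ misses $S$. Hence it is a nonempty finite set of sinks,
each of index $1$. A contradiction.

The set $Z=(X\setminus Y)\cup S$ is an invariant continuum, and all the invariant
measures on it have rotation number $\omega$. Attach a collar along $S$ and
modify $f$ near infinity, so that Theorem \ref{tm} applies to $Z$. The outer domain
of $Z$ is conformally the same as $\R^2\setminus X$. Hence
$\rho(f,X)=\omega$ mod $1$.
\qed
\smallskip

The next lemma is in the spirit of \cite{H}.

\begin{lemma}\label{lback}
Let $X$ be a nondegenerate invariant continuum and $Q\in X$ a fixed point. Let
$E\ni Q$ be a connected open set with $f(E)\subset E$. Let $\gamma$ be a ray from
infinity in $\R^2\setminus(X\cup E)$ which lands at a point $z\in X\setminus E$.
If the backward orbit of $z$ has a rotation number around $Q$, then it is equal to
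$\rho(f,X)$ mod $1$.
\end{lemma}

{\sc Proof:}
The set $U=\R^2\setminus X$ is connected and meets $E$. So there is a simple
polygonal ray $\Gamma$ from infinity to $Q$ whose first part lies in $U$ and whose
remaining part lies in $E$. Let $\Gamma'$ be the part of $\Gamma$ before it first
hits $X$.

The lifts of $\Gamma$ cut the universal cover of $\R^2\setminus\{Q\}$ into sectors
numbered by $\Z$. The number of the sector gives the angle around $Q$ within a
bounded error. Likewise the lifts of $\Gamma'$ cut the preimage of $U$ into sectors,
whose numbers give the angle in the prime end compactification within a bounded
error. Let the two numberings agree near infinity. Since
$\Gamma\setminus\Gamma'\subset E$, they agree along any ray from infinity in
$U\setminus E$. All the $f^{-n}(\gamma)$ are such rays. So the lifted backward
orbits of $z$ and of the prime end of $\gamma$ stay at a bounded angular distance.
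\qed
\smallskip

Now let $f=f_{a,b}$. On a bounded orbit we have $x_n^2\leq a+(1+b)\sup_k|x_k|$, and
therefore
\begin{equation}\label{ebd}
|x_n|\leq|\beta|.
\end{equation}
Hence one branch of $W^u(P)$ contains no bounded orbit. An attractor contains the
unstable manifolds of its saddles. So a trapping disc cannot contain $P$, and by the
Brouwer theorem it contains $Q$.

\begin{lemma}\label{lhalf}
Let $Y$ be an invariant continuum of $f_{a,b}$ containing $W^u(Q)$.
\\
(1) $\rho(f,Y)\in[0,1/2]$.
\\
(2) If $x\geq2b/\xi-\xi$ on $Y$, then $\rho(f,Y)=1/2$.
\end{lemma}

{\sc Proof:}
(1) Follow the lines $x=\xi$ and $y=\xi$ from infinity until they first hit $Y$. The
southern, eastern, northern and western rays give lifted prime ends
$e_1\leq e_2\leq e_3\leq e_4\leq e_1+1$. The map $f$ sends the first line onto the
second, and a lift $g$ of the prime end map satisfies $g(e_1)=e_2$ and $g(e_3)=e_4$.
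Thus $g(e_1)\geq e_1$ and $g^2(e_1)\leq e_1+1$.

(2) We show that $Y\cap W^s(Q)=\{Q\}$. Take another orbit in this intersection,
and put $d_n=x_n-\xi$ and $t_n=-d_n/d_{n-1}$. Then
$$
t_n=b/(x_n+\xi-t_{n+1}).
$$
Consider the condition that $0<t_n\leq\xi$ if $d_n<0$, and $0<t_n\leq b/\xi$ if
$d_n>0$. As $n\to\infty$, $t_n$ tends to the modulus of the stable eigenvalue, which
is less than $\xi$. So the condition holds for all large $n$ with $d_n<0$. It passes
from $n+1$ to $n$, because $x_n+\xi\geq2\xi$ if $d_n>0$, and $x_n+\xi\geq2b/\xi$ in
any case. Hence $|d_{n-2}|\geq|d_n|/b$ for all $n$, and the orbit is unbounded. A
contradiction.

So the two local branches of $W^s(Q)$ are accesses to $Q$. They are separated by
$W^u(Q)\subset Y$ and exchanged by $f$. They give a prime end of period $2$.
\qed

\section{Proof of Theorem \ref{t1}}

Throughout this section $b$ is small, and the constants in $O(\cdot)$ are absolute.
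Let $Y$ be a nondegenerate invariant continuum containing $Q$. Its two projections are
the same interval $J=[m,M]$, and $m<M$. Assume $a\geq1.1$.

If $m\geq0$, then $(1+b)M\geq a-m^2$ and $(1+b)m\leq a-M^2$. Subtraction gives
$M+m\leq1+b$, and then the first inequality gives $a\leq(1+b)^2$, which is false.
So $0\in J$, and therefore $(1+b)M\geq a$. Together with (\ref{ebd}) this yields
$a\leq2(1+b)^2$. Hence we may assume $a\leq2.1$ from now on. All the bounded orbits
lie in $[-2.1,2.1]^2$, and
\begin{equation}\label{eJ}
M\geq a-O(b),\qquad m\leq a-a^2+O(b)\qquad(a\geq1.1).
\end{equation}
The heart of the proof is the following.

\begin{proposition}\label{pmain}
Let $1.1\leq a\leq2.1$, and let $Y$ be a nondegenerate invariant continuum which
contains $Q$ but not $P$. Let $\mu$ be an ergodic measure whose support $Z$ is compact
and does not contain $P$. If $Z$ is not a hyperbolic sink, then $Z\subset Y$.
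\end{proposition}

We first construct stable sets whose size is independent of $b$.

\begin{lemma}\label{lbox}
For any small $r>0$ the following holds if $b$ is small enough. For $\mu$ as in
Proposition \ref{pmain}, there is a set $G$ with $\mu(G)>11/12$ such that for
$z\in G$, any continuum $L\subset[-3,3]^2$ whose first projection contains
$[x(z)-2r,x(z)+2r]$ has a point $w$ with
\begin{equation}\label{esh}
|x(f^nw)-x(f^nz)|\leq2^{1-n}r\qquad(n\geq0).
\end{equation}
\end{lemma}

{\sc Proof:}
Use the coordinates $(x,\sqrt b\,y)$. Then $\|Df\|\leq C=6$ on $Z$, and the nonlinear
part of $f$ at a displacement $\zeta$ has norm at most $|\zeta|^2$. Since $Z$ is not a
sink, the upper Lyapunov exponent is nonnegative. Let $\lambda(z)$ be the norm of $Df$
on the corresponding Oseledets line.

Put $\sigma=C^{-25}$. Let $B$ be the set of the points where
$\prod_{j<n}\lambda(f^jz)<\sigma^n$ for some $n\geq1$. By the maximal ergodic theorem,
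$$
0\leq\textstyle\int\log\lambda\,d\mu\leq\mu(B)\log\sigma+\log C .
$$
Thus $\mu(B)\leq1/25$. Let $G=Z\setminus(B\cup f(B))$.

Fix $z\in G$. Let $e_n$ be the unit vectors along the Oseledets lines at $f^nz$,
coherently oriented. Put $\lambda_n=\lambda(f^nz)$ and
$M_n=\lambda_0\cdots\lambda_{n-1}$, so that $\sigma^n\leq M_n\leq C^n$. In the
orthonormal frames $(e_n,e_n^\perp)$ centered at $f^nz$, the map is
$$
(s,t)\mapsto(\lambda_ns+c_nt+\eta_1,\ bt/\lambda_n+\eta_2),\qquad
|c_n|\leq C,\quad|\eta_i|\leq s^2+t^2 .
$$
Put $\tau=\sigma^2/C^3$ and $\kappa=\tau\sigma^2=\tau^2C^3$. Consider the rectangles
$R_n=\{|s|\leq r_n,\ |t|\leq h_n\}$, where
$$
r_n=r\tau^nM_n,\qquad h_n=\frac{\sigma r}{4C}\,\frac{\kappa^n}{M_n}.
$$
If $16C^2r\leq\sigma\kappa$ and $b\leq\kappa/2$, the bounds on $M_n$ give
$$
Ch_n\leq\frac{\lambda_nr_n}4,\qquad 2r_n^2\leq\frac{\lambda_nr_n}4,\qquad
\frac{bh_n}{\lambda_n}\leq\frac{h_{n+1}}2,\qquad 2r_n^2\leq\frac{h_{n+1}}2 .
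$$
In particular $h_n\leq r_n$. Hence $f(R_n)\subset\{|t|\leq h_{n+1}\}$, and the sides
$s=\pm r_n$ are sent into $\{\pm s\geq r_{n+1}\}$. So the image of a continuum joining
these two sides of $R_n$ contains a continuum joining the two sides of $R_{n+1}$.

Since $f^{-1}z\notin B$, the second component of $e_0$ is at most $\sqrt b/\sigma$ in
modulus. Also $L$ lies in a horizontal strip of width $6\sqrt b$. Thus for $b$ small,
$L$ contains a continuum joining the two sides of $R_0$. By compactness some $w\in L$
satisfies $f^nw\in R_n$ for all $n$.
\qed
\smallskip

Next we measure the distance to the invariant manifolds of $P$. For $a\in[3/4,2.1]$,
the local stable manifold is a graph $x=S(y)$, $|y|\leq3$, where
$S(S(y))=a-S(y)^2-by$, $S=\beta+O(b)$ and $|S'|\leq b$. Put $\varphi(x,y)=x-S(y)$.
Subtracting the equation for $S$ we get, on $[-3,3]^2$,
\begin{equation}\label{ephi}
\varphi(fz)=\varphi(z)\,(|\beta|-x(z)+O(b)).
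\end{equation}
It follows that $\varphi\geq0$ on the bounded orbits, and that $\varphi>0$ on any
compact invariant set $Z$ which misses $P$. Let $\eps_Z=\min_Z\varphi$, attained at
$fz$. The factor in (\ref{ephi}) is then at most $1$, so $0<x(z)\leq a+3b$. Therefore
\begin{equation}\label{eZ}
a-a^2-O(b)\leq x\leq a+3b\quad\mbox{on }Z.
\end{equation}

For $a\in[1.9,2.1]$, a piece of $W^u(P)$ is a graph $y=T(x)$, $-3\leq x\leq1$, where
$x=a-T(x)^2-bT(T(x))$, $T\leq-0.9$ and $0\leq T'\leq1$. Put $\psi(x,y)=y-T(x)$. If
$-3\leq x(z)\leq0$ and $-3\leq x(fz)\leq1$, the same kind of subtraction gives
\begin{equation}\label{epsi}
\psi(fz)=c\,\psi(z)\quad\mbox{for some }0<c\leq2b .
\end{equation}
Also $\psi>0$ where $y\geq0$. Iterating backward, we see that $\psi\geq0$ at any point
with $x\leq1$ of a bounded orbit. The sign in (\ref{epsi}) is where the preservation of
the orientation is used. For $|x|\leq1$ and $|y|\leq3$ put $\Phi=\varphi\circ f^2$. Then
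$0\leq\partial_y\Phi\leq5b$. Define
$$
\eps_0=\min_{|x|\leq1}\Phi(x,T(x)).
$$
For $a\geq1.9$, the factor in (\ref{ephi}) lies in $[3,5]$ at the points of bounded
orbits with $\varphi\leq1/2$, and near them.

\begin{lemma}\label{ldepth}
Let $a\geq1.9$, and let $Y$ and $Z$ be as in Proposition \ref{pmain}. Then
$0<\eps_Y\leq2\eps_0$ and $\eps_Z\geq\eps_Y/2$.
\end{lemma}

{\sc Proof:}
By (\ref{eJ}) we have $0<\eps_Y\leq0.35$. Let $N\geq0$ be the largest integer with
$5^N\eps_Y\leq1/2$, and let $z\in Y$ satisfy $\varphi(z)=\eps_Y$. Then $x(f^jz)<-1$ for
$j\leq N$.

For $j\leq N$ we construct a continuum $C_j\subset Y\cap\{x\leq1\}$ joining $f^jz$ to
the line $x=1$, on which $\psi\leq6(2b)^j$. The continuum $C_0$ exists since $Y$ is
connected and $M>1$. Given $C_j$, take a subcontinuum in $\{x\leq0\}$ joining $f^jz$ to
the line $x=0$. Its image reaches beyond $x=1$, and by (\ref{epsi}) it contains a
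continuum $C_{j+1}$ as required.

Each $x\in[-1,1]$ is the first coordinate of a point of $C_N$. Hence
$$
\eps_Y\leq\eps_0+30b(2b)^N\leq\eps_0+\eps_Y/2,
$$
where we used $\eps_Y>5^{-N-1}/2$. This is the first assertion.

If $\eps_Z\leq1/2$, write a minimum point of $\varphi$ on $Z$ as $f^2w$. We saw that
$x(fw)>0$. Since $x(f^2w)<-1.4$, we get $x(fw)>1.8$ and $|x(w)|<1$. As $\psi(w)\geq0$,
we have $\eps_Z=\Phi(w)\geq\eps_0\geq\eps_Y/2$.
\qed
\smallskip

{\sc Proof of Proposition \ref{pmain}:}
Fix a small $r$. We may assume that the forward orbit of each point of $G$ is dense in
$Z$. It suffices to find $z\in G$ and $w\in Y$ satisfying (\ref{esh}). Let $\Sigma$ be
the set of $z\in Z$ with $[x(z)-2r,x(z)+2r]\subset J$. If $G$ meets $\Sigma$, we are done
by Lemma \ref{lbox} with $L=Y$.

\smallskip
{\sc Case 1}. {\em $1.1\leq a\leq1.9$}.
By (\ref{eJ}) and (\ref{eZ}), on $Z\setminus\Sigma$ the coordinate $x$ is within $3r$ of
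$a$ or of $a-a^2$. The map $x\mapsto a-x^2$ sends $a$ to $a-a^2$. It sends $a-a^2$ into
the interior of $[a-a^2,a]$, at a definite distance from the ends. So one of any three
consecutive points of an orbit in $Z$ lies in $\Sigma$. Thus $\mu(\Sigma)\geq1/3$, and $G$
meets $\Sigma$.

\smallskip
{\sc Case 2}. {\em $1.9\leq a\leq2.1$}.
Let $N$ be as in the last proof. Let $A_j$ be the set of $z\in Z$ for which $j$ is the
first nonnegative time with $\varphi(f^jz)>1/2$. Since $f(A_{j+1})\subset A_j$, the
numbers $\mu(A_j)$ are nonincreasing. If $A_j\neq\emptyset$ and $j\geq1$, then Lemma
\ref{ldepth} gives $3^{j-1}\eps_Y/2\leq1/2$. So $j\leq2N+3$, and
$$
\mu\Big(A_0\cup\bigcup_{1\leq j<N}A_j\Big)\geq\frac{\max(N,1)}{2N+4}\geq\frac16 .
$$
A point of $A_0$ lies in $\Sigma$ unless $x>1.8$, and in that case its preimage lies in
$A_0\cap\Sigma$. Thus $\mu(A_0\cap\Sigma)\geq\mu(A_0)/2$. Since $\mu(G)>11/12$, either $G$
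meets $\Sigma$, or there is $z\in G\cap A_j$ with $1\leq j<N$.

In the latter case, join a minimum point of $\varphi$ on $Y$ to the line $x=-3$ by a
horizontal segment. Apply Lemma \ref{lbox} to the union of $Y$ and this segment. If the
resulting point $w$ were on the segment, then $\varphi(w)\leq\eps_Y$. By (\ref{esh}) and
(\ref{ephi}) we would have $\varphi(f^jw)\leq5^j\eps_Y\leq1/10$. Since
$\varphi(f^jz)>1/2$, this contradicts (\ref{esh}). So $w\in Y$.
\qed

\bigskip
Let us prove (1) and (2) of Theorem \ref{t1}. Let $X$ be the attractor of $D$. If
$a\leq1.2$, then $x\geq-0.25$ on $X$ by (\ref{eZ}), while $\xi\geq1/2$. By Lemma
\ref{lhalf} both numbers in (1) are $1/2$.

If $a\geq1.1$, Proposition \ref{pmain} and Lemma \ref{lcomp} show that
\begin{equation}\label{esame}
\rho(f,Y)=\rho(f,X)
\end{equation}
for any nondegenerate invariant continuum $Y$ with $Q\in Y\subset X$. This gives (1).
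Let $(a_k,b_k)\to(a,b)$, and let $X_k$ be the corresponding attractors in $D$. Any
Hausdorff limit $Y$ of a subsequence is an invariant continuum in $D$, hence in $X$. It
contains a local unstable manifold of $Q$. So (\ref{esame}) and Lemma \ref{lconv} give (2).

Let us prove (3). Fix $b$. For $a\leq1.9$ the rectangle $\{|x|\leq a+4b,\ |y|\leq3\}$ is a
trapping disc. Let $a_*\in(1.9,2.1)$ be the first parameter without a trapping disc. As
$a\uparrow a_*$, consider any Hausdorff limit $Y$ of the attractors. We claim that
$P\in Y$.

If not, $\eps_0>0$ at $a=a_*$ by Lemma \ref{ldepth}. For a small $\eps>0$ consider the open
set
$$
V=\{|x|<3,\ |y|<3,\ \varphi>\eps,\ \varphi\circ f>2\eps\}\cap
(\{x>1\}\cup\{\psi>-\eps\}).
$$
It contains $Q$. Let us check that $fz\in V$ for $z\in\overline V$. The first three
conditions are clear, and the last follows from (\ref{epsi}). It remains to see that
$\varphi(f^2z)>2\eps$.

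If $x(fz)\leq0.5$, the factor in (\ref{ephi}) at $fz$ exceeds $1$. If
$0.5\leq x(fz)\leq1.5$, the factor exceeds $0.4$ and $\varphi(fz)>2$. If $x(fz)>1.5$,
then $|x(z)|<1$ and $\Phi(z)\geq\eps_0-5b\eps$. Thus $f(\overline V)\subset V$.

Let $V_0$ be the component of $V$ containing $Q$. Take a connected compact polygonal
neighbourhood of $f(\overline{V_0})$ in $V_0$, and fill its holes. This is a trapping disc
at $a=a_*$. A contradiction.

Hence $P\in Y$. The branch of $W^u(P)$ without bounded orbits defines a fixed prime end, so
$\rho(f_{a_*,b},Y)=0$. By Lemma \ref{lconv}, $\rho(a,b)\to0$ as $a\uparrow a_*$. The
function is continuous, takes values in $[0,1/2]$, and starts at $1/2$. This completes the
proof of Theorem \ref{t1}.

\section{Proof of Theorem \ref{t2}}

Let $b=0.2$ and $1.25\leq a\leq1.32$. For $(x,y)\in D_a$ put $x'=a-x^2-by$ and $A=a+0.25$.
If $x\geq0$, then $x^2\leq A(A-y^2)\leq A^2-y^2$, and so
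$x'\geq a-A^2-0.01>-1.16$. If $x<0$, then $y\leq1.66$ and $x'>-0.5$. Moreover
$x'+x^2\leq a+0.24$ and $x>-1.2$. Thus $D_a$ is a trapping disc, and $-1.2\leq x\leq1.6$ on
it. Let $X$ be its attractor.

Below $v,w,u,p,x$ are five consecutive terms of an orbit, all in $[-1.2,1.6]$. Thus
$$
u=a-w^2-bv,\qquad p=a-u^2-bw,\qquad x=a-p^2-bu .
$$

\begin{lemma}\label{ldeep}
If $x<-0.7$, then $w<-0.7$ and $u<\xi<p$.
\end{lemma}

{\sc Proof:}
We have $p^2>1.25+0.7-0.32$, so $p>1.27$. Then $u^2<1.32-1.27+0.24$, so $|u|<0.54<\xi$.
Hence $p^2>a+0.59>a^2$, which means $u^2+bw<0$. In particular $w<0$. If $w\geq-0.7$, then
$u\geq1.25-0.49-0.32=0.44$, and $u^2+bw>0$. A contradiction.
\qed
\smallskip

{\sc Case 1}. {\em The attractor $X$ meets $\{x<-0.7\}$}.
Let $E$ be the union of the forward images of a small open disc around $Q$. By Lemma
\ref{ldeep}, no orbit starting in this disc has a first visit to $\{x<-0.7\}$. So
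$E\subset\{x\geq-0.7\}$. A leftmost point $z$ of $X$ is the landing point of a horizontal
ray from the left, and Lemma \ref{lback} applies.

By Lemma \ref{ldeep}, the signs of $x_n-\xi$ along the backward orbit of $z$ repeat the
pattern $-,-,+$. The map $f$ sends $\{x>\xi\}$ onto $\{y>\xi\}$ and $\{x<\xi\}$ onto
$\{y<\xi\}$. So the rotation number around $Q$ is half the frequency of the sign changes.
Hence $\rho(f,X)=1/3$.

\smallskip
{\sc Case 2}. {\em We have $x\geq-0.7$ on $X$}.
Suppose that $x\geq-c$ and $a-bx\geq B$ on $X$, where $B\geq c^2$. Then $u\geq B-w^2$, and
$$
a-p=u^2+bw\geq
\begin{cases}
(B-c^2)^2-bc&\mbox{if }w\leq0,\\
b\sqrt B-b^2/(4B)&\mbox{if }w\geq0 .
\end{cases}
$$
For the second line we may write $w=\sqrt B-e$ with $e\geq0$, and use $u\geq e\sqrt B$.

We can take $c=0.7$ and $B=0.97$. This gives $p\leq a-0.09$ throughout $X$, and hence
$x\geq-0.44$. Now we can take $c=0.44$ and $B=1$. This gives $p\leq a-0.19$ throughout $X$,
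and $p<1$ whenever $w\leq0$.

If $p>1.05$, then $w>0$ and $u^2\leq0.27$, so $x\geq a-(a-0.19)^2-0.104>-0.07$. If
$p\leq1.05$, then $x\geq a-1.05^2-b(a-0.19)>-0.07$. Since $\xi\geq0.6688$, we have
$2b/\xi-\xi<-0.07$. By Lemma \ref{lhalf}, $\rho(f,X)=1/2$.

\smallskip
It remains to see that both cases occur. Let $a=1.25$, and suppose that the minimum $m$ of
$x$ on $X$ is less than $-0.7$. At a minimum point, Lemma \ref{ldeep} gives $p=A'-u^2>0$,
where $A'=a-bw\in[1,a-bm]$. As above we get
$$
m\geq a-(a-bm)^2-0.01,\quad\mbox{that is,}\quad0.04m^2+0.5m+0.3225\geq0 .
$$
This is false on $[-1.2,-0.7]$. So we are in Case 2.

Let $a=1.32$, and let $s=0.325\ldots$ be the root of $s^3-3s^2-36s+12$ in $(0,1)$.
Substitution shows that
$$
\frac s5\approx0.065,\qquad\frac{30+s-s^2}{20}\approx1.511,\qquad
\frac{s^2-5s-18}{20}\approx-0.976
$$
is an orbit of period $3$. It lies in $D_a$, so we are in Case 1. This completes the proof of
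Theorem \ref{t2}.

\section{Proof of Theorem \ref{t3}}

Let $g_k\to f$, and assume that their attractors $X_k$ in $D$ converge to $Y$. Then $Y$ is an
invariant subcontinuum of the attractor $X$ of $f$. The periodic orbits of $f$ in $D$ persist
by the implicit function theorem, so they lie in $Y$. The saddle makes $Y$ nondegenerate. By
Lemmas \ref{lconv} and \ref{lcomp}, it suffices to show that any nonatomic ergodic measure
$\mu$ on $X$ is supported in $Y$.

Assume the contrary. We consider only points $z$ in an invariant set of full measure, whose
forward orbits are dense in the support of $\mu$. Then $W^s(z)$ misses $Y$. Let $\gamma_z$ be
the open arc of $W^s(z)\cap\Int D$ through $z$. By mild dissipation it is a crosscut of $D$.
Two such arcs are equal or disjoint, and $f(\overline{\gamma_z})\subset\gamma_{fz}$. We have
$\mu(\gamma_z)=0$, for otherwise some iterate would map $\overline{\gamma_z}$ into itself and
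$z$ would be asymptotic to a periodic orbit. Let $\Delta_z$ be the component of
$\Int D\setminus\gamma_z$ which misses $Y$.

We claim that $\mu(\Delta_z)>0$ for some $z$. If not, the union $W$ of all the $\Delta_z$ is a
null set, by the Lindel\"of property. For $z,z'\notin W$, the open sets $\Delta_z$ and
$\Delta_{z'}$ are disjoint unless $\gamma_z=\gamma_{z'}$. So $\mu$ is carried by countably
many arcs $\gamma_z$, which is absurd.

For such $z$ there is $n>0$ with $f^nz\in\Delta_z$, and then
$f^n(\overline{\gamma_z})\subset\Delta_z$. For large $k$ we also have
$g_k^n(\overline{\gamma_z})\subset\Delta_z$. Let $R:D\to\overline{\Delta_z}$ be a retraction
which sends the rest of $D$ into $\overline{\gamma_z}$. By the Brouwer theorem, $R\circ g_k^n$
has a fixed point in $\overline{\Delta_z}$. It is not on $\overline{\gamma_z}$, so it is fixed
by $g_k^n$. Thus $X_k$ meets $\overline{\Delta_z}$, and so does $Y$. But $Y\subset\Int D$ misses
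$\Delta_z\cup\gamma_z$. A contradiction.

For the H\'enon map with $0<b<1/4$, the proof of Theorem 2 of \cite{CP} shows that both stable
branches are unbounded. (The stable manifold is parametrized by an entire map of order at most
$\log2/|\log b|<1/2$, and Wiman's theorem applies.) So $f_{a,b}$ is mildly dissipative on any
trapping disc. Fix $b$ and $n$. The complex numbers $a$ for which $f_{a,b}^n$ has a fixed point
in ${\mathbb C}^2$ with multiplier $1$ form a constructible set. This set is bounded, since all
the periodic points are saddles for large $|a|$. Hence it is finite. This completes the proof of
Theorem \ref{t3}.

\section{Proof of Theorem \ref{t4}}

The lifted orbits of $F=F_{b,K}$ are the sequences on which
$$
E_n=\theta_{n+1}-\theta_n-b(\theta_n-\theta_{n-1})-K\cos2\pi\theta_n
$$
vanishes. Call a sequence a {\em subsolution} if its increments are bounded above and
$E_n\leq0$ wherever $E_n$ is defined. The next lemma is essentially classical
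(\cite{Bi,L,An}).

\begin{lemma}\label{ltw}
Let $p,q$ be integers with $q>0$.
\\
(1) If a subsolution satisfies $\theta_{n+q}=\theta_n+p$ for all $n$, then $\rho_+\geq p/q$.
\\
(2) There is an orbit $(\theta_n)_{n\in\Z}$ such that $\theta_{n+q}\geq\theta_n+p$ whenever
$p/q<\rho_+$, and $\theta_{n+q}\leq\theta_n+p$ whenever $p/q>\rho_+$.
\end{lemma}

{\sc Proof:}
Put $R=K/(1-b)$, and consider the subsolutions $(\theta_n)_{n\leq0}$ with $\theta_0=\theta$.
Their increments are at most $R$, and $\theta-nR$ is one of them. Since $E_n$ is increasing in
$\theta_{n\pm1}$, the minimum of two of them is again one. So their infimum $(\theta^*_n)$ is a
subsolution. It is a solution, for if $E_n<0$ we could lower $\theta^*_n$. Its increments are at
least $-R$, for otherwise it would grow exponentially as $n\to-\infty$. Hence it is the backward
orbit of a point of the attractor.

Put $A(\theta)=\theta^*_{-1}$. Lowering the last term of a subsolution gives a subsolution, so
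$A$ is nondecreasing. It commutes with the integer translations, and by minimality
$\theta^*_{-n}=A^n(\theta)$. Any subsolution satisfies $\theta_{n-1}\geq A(\theta_n)$. So the
set $W=\{v>\theta-A(\theta)\}$ is the union of the vertical rays which come from above and land
on the attractor.

We have $F^{-1}(W)\subset W$. Indeed if a solution satisfies $\theta_{-2}\geq A(\theta_{-1})$,
then $\ldots,A^2(\theta_{-1}),A(\theta_{-1}),\theta_{-1},\theta_0$ is a subsolution, and so
$\theta_{-1}\geq A(\theta_0)$. The rays over the integers cut the lifted upper domain into
fundamental domains. Hence on $W$ the prime end angle is within a bounded error of $\theta$.
Therefore $\rho_+=-\lim A^n(\theta)/n$. Now (1) follows from the monotonicity of $A$. So does (2),
on taking a limit of shifted $A$-orbits.
\qed
\smallskip

Fix a large integer $m$ and put $\delta=(2\pi^2m)^{-1/2}$. Write $K=m(1-b)+s$, where
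$$
2\delta/3\leq b\leq3\delta/2,\qquad1-2\delta\leq s\leq1-\delta/2 .
$$
Replace $\theta_n$ by $\theta_n-mn$, and put $\omega=\rho_+-m$. Then
$$
E_n=\theta_{n+1}-\theta_n-b(\theta_n-\theta_{n-1})-s+V(\theta_n),\qquad
V(\theta)=K(1-\cos2\pi\theta),
$$
and $V''=2\delta^{-2}(1+O(\delta))$ on $[-2\delta,2\delta]$. There are constant solutions, so
$\omega\geq0$. Averaging along the orbit of Lemma \ref{ltw} gives $(1-b)\omega\leq s$. If
$s=1-b$, then $\theta_n=n$ is a solution, and so $\omega=1$. Let $\Omega$ be the part of the
parameter rectangle where $s<1-b$. On $\Omega$ we have $\omega<1$.

Assume for a while that the parameters are in $\Omega$ and $\omega>0$. The orbit of Lemma
\ref{ltw} has increments in $[0,1]$, so $V(\theta_n)\leq1$. Write $\theta_n=N_n+x_n$ with
$N_n\in\Z$ and $|x_n|\leq1.01\delta$. Put $j_n=N_{n+1}-N_n\in\{0,1\}$ and
$G(x)=s-V(x)+(1+b)x$. Then
\begin{equation}\label{eG}
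G(x_n)=j_n-bj_{n-1}+x_{n+1}+bx_{n-1}.
\end{equation}
Call $n$ a {\em tip} if $j_n=1$. By (\ref{eG}), $x_n=O(\delta^{3/2})$ at a tip, and
$|x_n|=\delta+O(\delta^2)$ elsewhere. Since $\theta_n$ is nondecreasing and there are later tips,
$x_n=-\delta+O(\delta^2)$ if $n$ is not a tip. The pattern $(j_{n-1},j_n,j_{n+1})=(0,1,1)$ would
give $s\geq1-O(\delta^{3/2})$. As $\omega<1$, no two tips are adjacent. Call the distance between
successive tips a {\em wait}.

We now describe the passage between two tips, for any parameters in the rectangle. Put
$I=[-1.01\delta,-0.99\delta]$ and $J=[-\delta/10,\delta/10]$. On $I$ the function $G$ is concave,
$1.97/\delta\leq G'\leq2.03/\delta$, and $G(I)\supset[-0.01,0.01]$. So for $\ell\geq2$ and
$z,z'\in J$ the system
\begin{equation}\label{epass}
G(x_k)=x_{k+1}+bx_{k-1}\qquad(0<k<\ell)
\end{equation}
with $x_0=z-1$ and $x_\ell=z'$ has a unique solution in $I^{\ell-1}$. It is obtained by iterating
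the contraction defined by $G^{-1}$. Denote $x_1$ by $u_\ell(z,z')$ and $x_{\ell-1}$ by
$w_\ell(z,z')$. These functions are convex, since $G^{-1}$ is convex and increasing. Their
derivatives in $b$ and $s$ are $O(\delta)$, uniformly in $\ell$.

Put $\Lambda_1=1.9/\delta$ and $\Lambda_2=2.1/\delta$. Consider two solutions of (\ref{epass})
with interior values in $I$ and arbitrary end values. Their difference satisfies
$c_k\Delta_k=\Delta_{k+1}+b\Delta_{k-1}$ with $c_k\in G'(I)$. Hence
\begin{equation}\label{ecmp}
\begin{gathered}
\Delta_k=\alpha_k\Delta_\ell+\beta_k\Delta_0,\\
\Lambda_2^{k-\ell}\leq\alpha_k\leq\Lambda_1^{k-\ell},\qquad
(b/\Lambda_2)^k\leq\beta_k\leq(b/\Lambda_1)^k .
\end{gathered}
\end{equation}

Let $z_i$ be the value of $x$ at the $i$-th tip, and $\ell_i$ the following wait. At a tip,
(\ref{eG}) reads
\begin{equation}\label{etip}
1+u_{\ell_i}(z_i,z_{i+1})+bw_{\ell_{i-1}}(z_{i-1},z_i)-G(z_i)=0 .
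\end{equation}
Define
$$
\Psi_\ell(z)=1+u_\ell(z,z)+bw_\ell(z,z)-G(z).
$$
If $\Psi_\ell(z)\leq0$ for some $z\in J$, then repeating the passage gives a periodic subsolution,
and $\omega\geq1/\ell$. By (\ref{ecmp}) the functions $\Psi_\ell$ converge uniformly. Let
$H=H(b,s)$ be the minimum on $J$ of their limit. Then
\begin{equation}\label{eH}
H=1-\delta-s+O(\delta^2).
\end{equation}
Since $V\leq0.011$ on $J$, we have $|\partial_s\Psi_\ell+1|\leq0.02$ and
$|\partial_b\Psi_\ell|\leq0.02$. So $H$ is continuous, and it is strictly decreasing in the
directions $(0,1)$ and $(-2,1)$ of the $(b,s)$-plane.

\begin{lemma}\label{lH}
On $\Omega$, we have $\omega>0$ if and only if $H<0$. Moreover $\omega\to0$ as $H\to0$.
\end{lemma}

{\sc Proof:}
If $H<0$, then some $\Psi_\ell$ takes a negative value, so $\omega>0$. Conversely let $\omega>0$,
and let $\ell=\ell_i$ be the shortest wait. Take $L>\ell_{i-1}$, and consider the passage of length
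$L$ from $z_i$ to $z_i$. Compare its first $\ell$ steps with the actual passage after the $i$-th
tip, and its last $\ell_{i-1}$ steps with the actual passage before it. By (\ref{ecmp}) and
(\ref{etip}),
$$
\Psi_L(z_i)\leq-\frac\delta2\Lambda_2^{1-\ell}+2b\Big(\frac b{\Lambda_1}\Big)^{\ell-1}
\leq-\frac\delta4\Lambda_2^{1-\ell}.
$$
Thus $H\leq-\delta\Lambda_2^{1-\ell}/4$. Since $\omega\leq1/\ell$, the lemma follows.
\qed

\begin{lemma}\label{lgap}
For any large $n$ there is $\eps_n>0$ such that $\omega$ takes no value in
$(1/n-\eps_n,1/n)$ on $\Omega$.
\end{lemma}

{\sc Proof:}
Assume $1/(n+1)<\omega<1/n$. By Lemma \ref{ltw} (2), each wait is $n$ or $n+1$. If $\omega$ is close
to $1/n$, then some wait $n+1$ is followed by a long run of waits $n$. So it suffices to bound the
length of such a run, uniformly on $\Omega$. Number the tips so that $\ell_{-1}=n+1$ and
$\ell_0=\ell_1=\cdots=n$ during the run.

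Since $\omega<1/n$, we have $\Psi_n>0$ on $J$. The function $\Psi_n(z)-z^2$ is convex. Hence
$\Psi_n(z)\geq(z-z_*)^2$, where $z_*$ is the minimum point of $\Psi_n$ on $J$. Put
$\alpha=\Lambda_1^{1-n}$ and $d=(b/2)(b/\Lambda_2)^{n-1}$. Since
$$
b\Lambda_1^2/\Lambda_2\geq\frac23\cdot\frac{1.9^2}{2.1}>1,
$$
we have $d\geq2\alpha^2$ for large $n$.

By (\ref{ecmp}), $bw_{n+1}(z_{-1},z_0)\geq bw_n(z_0,z_0)+d$. So (\ref{etip}) at $i=0$ gives
$$
\Psi_n(z_0)+d+\alpha'(z_1-z_0)\leq0
$$
for some $0<\alpha'\leq\alpha$. Thus $z_1<z_0$, and with $y=z_0-z_*$,
$$
z_1-z_*\leq y-\frac{y^2+d}\alpha\leq\frac\alpha4-2\alpha<-\alpha .
$$
At a later tip of the run, (\ref{etip}) and (\ref{ecmp}) give
$$
\Psi_n(z_i)+\alpha'(z_{i+1}-z_i)+\beta'(z_{i-1}-z_i)=0
$$
for some $0<\alpha'\leq\alpha$ and $\beta'>0$. If $z_i\leq z_{i-1}$ and $z_i\leq z_*-\alpha$, it
follows that $z_{i+1}\leq z_i-\alpha$. By induction this holds throughout the run. As all the $z_i$
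lie in $J$, the run has length at most $2+\delta/\alpha$.
\qed
\smallskip

Consider a path of parameters, defined for small $t\geq0$, such that $H=0$ at $t=0$, and which lies
in $\Omega\cap\{H<0\}$ for $t>0$. By Lemma \ref{lH}, $\omega$ is positive for $t>0$ and tends to $0$
as $t\downarrow0$. By Lemma \ref{lgap}, it cannot be continuous on any interval $(0,\eta)$. So its
discontinuities accumulate at $t=0$.

To prove (1), let $b$ be small and choose $m$ so that $2\delta/3\leq b\leq0.9\delta$. By (\ref{eH}),
$H(b,s_*)=0$ for some $s_*<1-b$. Take the path $(b,s_*+t)$.

To prove (2), notice that $H(b,1-b)=b-\delta+O(\delta^2)$ vanishes at some
$b_*=\delta+O(\delta^2)$. Take the path $(b,s)=(b_*-2t,\ 1-b_*+t)$, which is a straight line in the
$(b,K)$-plane. We have $\omega=1$ at $t=0$, while $\omega\to0$ as $t\downarrow0$. So $t=0$ is itself a
discontinuity. This completes the proof of Theorem \ref{t4}.

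\smallskip
Finally let us pass to the plane. On the double cover $(\R/2\Z)\times\R$, the map $F_{b,K}$ commutes
with the involution $(\theta,v)\mapsto(1/2-\theta,-v)$. The quotient is a plane. The induced
homeomorphism multiplies the area by $b$, and is analytic outside the two branch points. The image of
the attractor is a nonseparating attractor, whose complement is a copy of the upper domain. Its prime
end rotation number is $\pm\rho_+/2$ mod $1$. The discontinuities found above are jumps of $\omega$
within $[0,1]$, so all of them remain.

\end{document}
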